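\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\BFS}{\mathrm{E}}
\newcommand{\tri}{\triangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A Hille theorem for nonlinear semigroups]{A Hille theorem for nonlinear semigroups with applications to maximal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


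\begin{document}

\begin{abstract}
We characterize the nonlinear $m$-accretive operators $A$ whose shifts $A-y$ generate uniformly regularizing semigroups, on Banach spaces with moduli of convexity and smoothness of power type. The condition is that the graph of $A$ stays away from certain ellipses. For linear operators it is Hille's resolvent estimate on the imaginary axis. We also obtain a zero-two law, a perturbation theorem and an extrapolation theorem. On Hilbert spaces the condition involves only three points of the graph, and it is equivalent to maximal $L^p$-regularity.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of linear semigroups, parabolic equations can be recognized from their generators. If $A$ is a densely defined, linear, $m$-accretive operator on a Banach space $X$, then by a theorem going back to Hille the semigroup $S$ generated by $-A$ satisfies $\sup_{t>0}\|tAS(t)\|<\infty$ if and only if
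\begin{equation}\label{eq.hille}
 s\,\|v\|\le M\,\|(is+A)v\| \qquad (s>0,\ v\in\dom A_\C),
\end{equation}
where $A_\C$ is the complexification; see Pazy \cite[Section 2.5]{Pa83}. These are the bounded analytic semigroups. They can also be detected by zero-two laws, due to Kato \cite{Ka70}, Neuberger \cite{Ne70} and Beurling \cite{Be70}. On Hilbert spaces they are exactly the semigroups with maximal $L^p$-regularity; see de Simon \cite{dS64} and Dore \cite{Do93}.

For nonlinear operators, smoothing estimates of this kind have been obtained from special structure. The main cases are subgradients on Hilbert spaces (H. Brezis \cite{Br71,Br73}), homogeneous operators (B\'enilan \& Crandall \cite{BeCr81}) and certain operators of filtration type (Crandall \& Pierre \cite{CrPi82}). Subgradients also have maximal $L^2$-regularity \cite{Br73,ArHa20}, and parts of their theory extend to angle-bounded operators \cite{BaHa77,NoSaVe00}. Semigroups which are holomorphic in time \cite{NaMaOh99} do not cover these examples, since orbits of a gradient system may have corners.

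A substitute for analyticity comes from real interpolation. Following work of D. Br\'ezis and A. Dufetel, Chill, Sharma \& Srivastava \cite{CSS} associate with an $m$-accretive operator $A\subseteq X\times X$ the $K$-function
\[
 K(x,t):=\inf\{\|x-v\|+t\,|Av| \mid v\in\dom A\},\qquad |Av|:=\inf\{\|w\|\mid w\in Av\},
\]
and call $S$ \emph{regularizing} if $t\,|AS(t)x|\le C\,K(x,t)$ for small $t$. For such semigroups they describe the interpolation sets between $\dom A$ and its closure by the regularity of the orbits. Their examples are linear analytic semigroups and gradient systems. This raises the question of which generators have the property.

In this article, we answer the question for the estimate which is uniform over the shifts $A-y$, $y\in X$, that is, which is stable under constant forcing. For linear operators and for subgradients this uniformity is automatic. The estimate \eqref{eq.hille} has a meaning without linearity: it says that no uniform motion along an ellipse comes close to solving $\dot u+Au\ni y$. We call this the \emph{ellipse condition}. Our main result, Theorem \ref{thm.hille}, states that it is necessary and sufficient for the semigroups $S_y$ generated by $-(A-y)$ to be uniformly regularizing. It is also equivalent to the existence of a single $N\ge0$ and a constant $\kappa<2$ such that
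\[
 \|S_y((N+1)h)x-S_y(Nh)x\|\le\kappa\,\|x-x_0\|\qquad((x_0,y)\in A,\ x\in\overline{\dom A},\ h>0).
\]
With $\kappa=2$ this inequality is always true, so that any improvement of the trivial bound forces the full smoothing effect. The theorem holds in every Banach space whose moduli of convexity and smoothness are of power type, for instance in $L^p$ with $1<p<\infty$. No differentiability, homogeneity, order or variational structure of $A$ is assumed. We know of no earlier characterization of this kind. It implies that the regularizing property is stable under relatively small perturbations and that it extrapolates along the $L^p$ scale.

We then turn to Hilbert spaces, where the ellipse condition reduces to an inequality for three points of the graph. We show that it is equivalent to maximal $L^p$-regularity for one, or for all, $p\in(1,\infty)$ (Theorem \ref{thm.desimon}). This extends de Simon's theorem and its converse to all maximal monotone operators. The estimate holds with Muckenhoupt weights, and the admissible initial values are exactly the elements of the interpolation sets of \cite{CSS}. Finally, we apply this to elastic systems with nonlinear structural damping, whose generators are not angle-bounded.

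The linear proofs apply the Fourier or Laplace transform to the equation. Our replacement is the following observation. Distances along an orbit decrease, so most of the time the semigroup acts on the orbit almost isometrically. By uniform convexity, averages of the orbit are then almost orbits. The averages with respect to the densities $\mu(r)+\varphi(r)\cos(\theta-r)$ run through an ellipse as $\theta$ varies, and the size of this ellipse is a windowed Fourier coefficient of the orbit. That nonexpansive maps are almost affine where they are almost isometric is due to Bruck \cite{Bk81}. We need a version whose error is summable over dyadic time scales.

\section{Accretive operators}

\subsection{Spaces of power type}
All Banach spaces are real. We say that $X$ is \emph{of power type} if there exist $q\ge2$, $\alpha\in(0,1]$ and $c$, $C>0$ such that, for all $a$, $b\in X$,
\begin{gather}
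 \Big\|\frac{a+b}2\Big\|^q+c\,\Big\|\frac{a-b}2\Big\|^q\le\frac{\|a\|^q+\|b\|^q}2, \label{eq.uc}\\
 \|a+b\|\le\|a\|+\langle b,j(a)\rangle+C\,\|b\|^{1+\alpha}\|a\|^{-\alpha}\qquad(a\neq0). \label{eq.us}
\end{gather}
Here $j(a)$ is the functional of norm one with $\langle a,j(a)\rangle=\|a\|$. These inequalities say that the moduli of convexity and of smoothness are of power type. They hold in Hilbert spaces, and in the $L^p$-spaces and Schatten classes with $1<p<\infty$ \cite{BaCaLi94}. They imply that $X$ and its dual are uniformly convex. Throughout, $X$ is of power type, and $A\subseteq X\times X$ is $m$-accretive (of type $0$), with resolvent $J_\lambda=(I+\lambda A)^{-1}$ and semigroup $S$.

\subsection{The Cauchy problem}
We recall some facts from \cite[Chapters 3 and 4]{Ba10} and \cite{CrLi71}. For every initial value in $\overline{\dom A}$ and every integrable $f$, the inclusion
\begin{equation}\label{eq.cp}
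 \dot u+Au\ni f
\end{equation}
has a unique mild solution. The absolutely continuous mild solutions are the strong solutions. If $u$, $v$ are mild solutions with right hand sides $f$, $g$, then
\begin{equation}\label{eq.benilan}
 \|u(t)-v(t)\|\le\|u(r)-v(r)\|+\int_r^t[u-v,f-g]\qquad(r\le t),
\end{equation}
where $[a,b]:=\inf_{\sigma>0}\sigma^{-1}(\|a+\sigma b\|-\|a\|)\le\|b\|$. The function $|A\cdot|$, equal to $\infty$ outside $\dom A$, is lower semicontinuous, and on $\dom A$ the infimum defining it is attained. If $x\in\dom A$, then $u=S(\cdot)x$ is Lipschitz continuous, $t\mapsto|Au(t)|$ is nonincreasing, $\|\dot u\|=|Au|$ almost everywhere, and
\begin{equation}\label{eq.cl}
 \|J_\lambda^kx-S(k\lambda)x\|\le2\lambda\sqrt k\,|Ax| .
\end{equation}
The set $\overline{\dom A}$ is convex. Indeed, if $m$ is the midpoint of $a$, $b\in\dom A$, then $\|J_\lambda m-a\|\le\|m-a\|+\lambda|Aa|$ and similarly for $b$, so that $J_\lambda m\to m$ as $\lambda\to0$ by \eqref{eq.uc}.

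By \cite[Theorem 4.1]{CSS}, for $x\in\overline{\dom A}$ and $t>0$,
\begin{equation}\label{eq.k}
\begin{gathered}
 \|x-S(t)x\|\le2K(x,t),\qquad \tfrac12K(x,t)\le\|x-J_tx\|\le2K(x,t),\\
 \|x-J_tx\|\le4\sup_{r\le t}\|x-S(r)x\| .
\end{gathered}
\end{equation}
Moreover, $t\mapsto J_tx$ is locally Lipschitz continuous on $(0,\infty)$, and $\|\frac{\mathrm d}{\mathrm dt}J_tx\|\le\|x-J_tx\|/t$ almost everywhere.

\begin{lemma}\label{lem.absorb}
Let $\Psi(x,t)=C\,K(x,t)$, or let $\Psi(x,t)=C\,\|x-x_0\|$ where $0\in Ax_0$. If
\[
 t\,|AS(t)x|\le\tfrac14\,t\,|Ax|+\Psi(x,t)\qquad(x\in\dom A,\ t>0),
\]
then $t\,|AS(t)x|\le4\Psi(x,t)$ for all $x\in\overline{\dom A}$ and $t>0$.
\end{lemma}

\begin{proof}
In both cases $\Psi(S(r)x,r)\le\Psi(x,t)$ for $r\le t$. Let $x\in\dom A$, so that $m:=\sup_{r\le t}r|AS(r)x|$ is finite. The hypothesis for the point $S(r/2)x$ and the time $r/2$ gives $m/2\le m/4+\Psi(x,t)$. The estimate extends to $\overline{\dom A}$ by lower semicontinuity.
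\end{proof}

\subsection{Shifts and dilations}
We write $S_y$ and $K_y$ for the semigroup and the $K$-function of the $m$-accretive operator $A-y$. More generally, for $x_0$, $y_0\in X$ and $a$, $b>0$, the operator
\begin{equation}\label{eq.scale}
 \tilde A:=\{(a(v-x_0),\,b(w-y_0))\mid(v,w)\in A\}
\end{equation}
is $m$-accretive. We call it a \emph{rescaling} of $A$. If $u$ solves \eqref{eq.cp}, then $t\mapsto a(u(bt/a)-x_0)$ solves the inclusion for $\tilde A$ with right hand side $b(f(bt/a)-y_0)$.

\section{The ellipse condition}

For $z$ in the complexification $X_\C$ and $\theta\in\R$ we put $z_\theta:=\Re(e^{i\theta}z)\in X$, and we equip $X_\C$ with the norm $\|z\|:=\max_\theta\|z_\theta\|$. The curve $t\mapsto x+z_{st}$ is an ellipse, and its velocity is $s(iz)_{st}$. For $s>0$ we measure the distance to the graph of $A$ by
\[
 d_s(x,y):=\inf\{s\,\|x-v\|+\|y-w\|\mid(v,w)\in A\}.
\]
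We say that $A$ satisfies the \emph{ellipse condition} with constant $M\ge1$ if
\begin{equation}\tag{E}\label{E}
 s\,\|z\|\le M\max_\theta\,d_s\big(x+z_\theta,\ y-s(iz)_\theta\big)\qquad(x,y\in X,\ z\in X_\C,\ s>0).
\end{equation}
Every rescaling of $A$ then satisfies \eqref{E} with the same constant. The function of $\theta$ under the maximum has Lipschitz constant at most $2s\|z\|$, and therefore \eqref{E} implies
\begin{equation}\label{eq.Eint}
 s\,\|z\|\le2M^2\int_0^{2\pi}d_s\big(x+z_\theta,\ y-s(iz)_\theta\big)\ud\theta .
\end{equation}

\begin{example}[Linear operators]
For linear $A$, condition \eqref{E} is equivalent to \eqref{eq.hille}, up to the constant. For one implication, take $x=y=0$ and $z=v$. For the other, assume that the maximum in \eqref{E} is less than $\delta$. Choose corresponding points of the graph for $\theta=0,\frac\pi2,\pi,\frac{3\pi}2$. Taking half the differences of opposite points, we find $v\in\dom A_\C$ with $s\|z-v\|+\|isz+Av\|\le2\delta$. Then \eqref{eq.hille} gives $s\|z\|\le2(M+1)\delta$.
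\end{example}

In the rest of this section $X=H$ is a Hilbert space. The Hilbert norm of $H_\C$ satisfies $\|z\|\le\|z\|_H\le\sqrt2\,\|z\|$. The proof of the next lemma uses two devices from the theory of enlargements of monotone operators, the transportation formula and the Br{\o}ndsted--Rockafellar property; compare \cite{BuSv99}.

\begin{lemma}\label{lem.bary}
Assume \eqref{E}. Let $(x,y)$ be a square integrable function with values in $A$ on a probability space with measure $\mu$, and put
\[
 D:=\frac12\iint\langle x(r)-x(r'),y(r)-y(r')\rangle\ud\mu(r)\ud\mu(r').
\]
Then, for every $s>0$ and every complex function $\psi$ with $|\psi|\le1$ and $\int\psi\ud\mu=0$,
\[
 s\,\Big\|\int\psi x\ud\mu\Big\|_H\le6M\Big(\Big\|\int\psi\,(isx+y)\ud\mu\Big\|_H+\sqrt{sD}\Big).
\]
\end{lemma}

\begin{proof}
Fix $\theta$, and let $(\bar x,\bar y)$ be the mean of $(x,y)$ for the probability measure $\nu=(1+\Re(e^{i\theta}\psi))\mu$. The integrand in $D$ is nonnegative and $\nu\le2\mu$. Hence $\int\langle x-\bar x,y-\bar y\rangle\ud\nu\le4D$. Choose $(v,w)\in A$ with $sv+w=s\bar x+\bar y$. By monotonicity,
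\[
 0\le\int\langle x-v,y-w\rangle\ud\nu\le4D-s\,\|\bar x-v\|^2,
\]
so that $d_s(\bar x,\bar y)\le2s\|\bar x-v\|\le4\sqrt{sD}$. With $z=\int\psi x\ud\mu$ and $\zeta=\int\psi(isx+y)\ud\mu$ we have
\[
 \bar x=\int x\ud\mu+z_\theta,\qquad\bar y=\int y\ud\mu-s(iz)_\theta+\zeta_\theta .
\]
Thus \eqref{E} yields $s\|z\|\le M(\|\zeta\|+4\sqrt{sD})$.
\end{proof}

Let $\omega=e^{2\pi i/3}$. Given three points $(x_k,y_k)\in A$, $k=0,1,2$, we put $x^\tri:=\sum_k\omega^kx_k$ and $y^\tri:=\sum_k\omega^ky_k$. Expanding the inner product gives
\begin{equation}\label{eq.re}
 \Re\langle y^\tri,x^\tri\rangle=\frac12\sum_{j<k}\langle y_j-y_k,x_j-x_k\rangle .
\end{equation}

\begin{lemma}[Three point condition]\label{lem.three}
On a Hilbert space, $A$ satisfies the ellipse condition if and only if there exists $M'$ such that, for any three points of $A$ and every $s>0$,
\begin{equation}\label{eq.three}
 s\,\|x^\tri\|_H\le M'\,\|isx^\tri+y^\tri\|_H .
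\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{E}, and apply Lemma \ref{lem.bary} to the uniform measure on $\{0,1,2\}$ and $\psi(k)=\omega^k$. By \eqref{eq.re}, $D=\frac29\Re\langle isx^\tri+y^\tri,x^\tri\rangle$, and \eqref{eq.three} follows from Young's inequality. Conversely, let the maximum in \eqref{E} be less than $\delta$, and choose corresponding points of $A$ for $\theta=-2\pi k/3$. Then $s\|x^\tri-\frac32z\|_H+\|y^\tri+\frac32isz\|_H\le3\delta$, and \eqref{eq.three} gives $s\|z\|\le2(M'+1)\delta$.
\end{proof}

\begin{example}[Angle-bounded operators]\label{ex.angle}
The operator $A$ is \emph{angle-bounded} if, for some $\sigma\ge0$ and any three points of $A$,
\[
 \langle y_1-y_2,x_2-x_0\rangle\le\sigma\,\langle y_1-y_0,x_1-x_0\rangle .
\]
Subgradients are angle-bounded with $\sigma=1$. Put $P_\pm=\sum_k\langle y_k,x_k-x_{k\pm1}\rangle$, with indices modulo $3$. Then $\langle y^\tri,x^\tri\rangle=-\omega P_--\bar\omega P_+$, and angle-boundedness gives $P_\pm\ge-\sigma(P_++P_-)$. Hence
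\begin{equation}\label{eq.angle}
 |\Im\langle y^\tri,x^\tri\rangle|\le\sqrt3\,(1+2\sigma)\,\Re\langle y^\tri,x^\tri\rangle .
\end{equation}
Multiplying $isx^\tri+y^\tri$ by $x^\tri$, we obtain \eqref{eq.three}.
\end{example}

\section{Regularizing semigroups}

We return to a general Banach space of power type.

\begin{theorem}[Characterization theorem]\label{thm.hille}
Let $A$ be an $m$-accretive operator on a Banach space $X$ of power type. The following assertions are equivalent.
\begin{enumerate}
\item[(i)] The operator $A$ satisfies the ellipse condition.
\item[(ii)] There exists $C$ such that, for all $y\in X$, $x\in\overline{\dom A}$ and $t>0$, one has $S_y(t)x\in\dom A$ and
\[
 t\,|(A-y)S_y(t)x|\le C\,K_y(x,t).
\]
\item[(iii)] There exists $C$ such that, for all $(x_0,y)\in A$, $x\in\overline{\dom A}$ and $t>0$,
\[
 t\,|(A-y)S_y(t)x|\le C\,\|x-x_0\| .
\]
\item[(iv)] There exist $N\ge0$ and $\kappa<2$ such that, for all $(x_0,y)\in A$, $x\in\overline{\dom A}$ and $h>0$,
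\[
 \|S_y((N+1)h)x-S_y(Nh)x\|\le\kappa\,\|x-x_0\| .
\]
\end{enumerate}
The constant in {\upshape(ii)} depends only on $X$ and on the constant $M$ in \eqref{E}.
\end{theorem}

\begin{remarks}
(a) Let $\kappa(N)\le2$ be the best constant in the inequality in (iv). The theorem and its proof give a zero-two law: either $\kappa(N)=2$ for all $N$, or $\kappa(N)=O(1/N)$. The case $N=0$ shows that (ii) holds if the Lipschitz constants of the maps $I-S_y(t)$ are bounded by some $\kappa<2$. This is a nonlinear form of Kato's criterion \cite{Ka70}.

(b) The shifts cannot be omitted. On $\R^2\times\R$ let $A(x,\xi)=(Rx+N(x))\times\{1\}$, where $R$ is the rotation by $\frac\pi2$ and $N$ is the normal cone of the closed unit disc. Then $\dom A$ is closed and $1\le|A\cdot|\le\sqrt2$ on it, so that $S$ is trivially regularizing. However, for $y=(0,1)$ the semigroup $S_y$ consists of rotations.

(c) The proof of (ii) at time $t$ uses \eqref{E} only for $s\ge1/t$, and the proof of \eqref{E} for a given $s$ uses (iv) only for $h=\pi/s$. Hence \eqref{E} for all large $s$ is equivalent to (ii) for all small $t$.
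\end{remarks}

The main implication is (i)$\Rightarrow$(ii), for which we need three lemmas. The first is a quantitative form of a result of Bruck \cite{Bk81}; for other bounds see Freund \& Kohlenbach \cite{FrKo21}. We correct each midpoint by a resolvent, which keeps the estimate linear in $\varepsilon$.

\begin{lemma}\label{lem.bruck}
Let $Y$ be a Banach space satisfying \eqref{eq.uc}, let $\cC\subseteq Y$ be closed and convex, and let $\Phi:\cC\to\cC$ be nonexpansive. Let $D$, $\varepsilon>0$, $k\ge1$, and let $v_1,\dots,v_{2^k}\in\cC$ satisfy $\|v_i-v_j\|\le D$ and $\|v_i-\Phi v_i\|\le\varepsilon$. Then their arithmetic mean $\bar v$ satisfies
\[
 \|\bar v-\Phi\bar v\|\le2k\,2^{-k}D+2^{Ck^2}\varepsilon,
\]
where $C$ depends only on the constants in \eqref{eq.uc}.
\end{lemma}

\begin{proof}
Put $\sigma=2^{-k}D$. Let $a$, $b\in\cC$ satisfy $\ell:=\frac12\|a-b\|\le D$ and $\|a-\Phi a\|$, $\|b-\Phi b\|\le\eta$, and let $m$ be their midpoint. For $\lambda>0$, the contraction principle yields $v\in\cC$ with $(1+\lambda)v=m+\lambda\Phi v$. From
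\[
 (1+\lambda)(v-a)=m-a+\lambda(\Phi v-\Phi a)+\lambda(\Phi a-a)
\]
we get $\|v-a\|\le\ell+\lambda\eta$, and likewise $\|b-v\|\le\ell+\lambda\eta$. If $\lambda\eta\le D$, then \eqref{eq.uc}, applied to $v-a$ and $b-v$, gives
\[
 c\,\|v-m\|^q\le(\ell+\lambda\eta)^q-\ell^q\le q(2D)^{q-1}\lambda\eta .
\]
Choose $\lambda\eta=c_1\sigma^qD^{1-q}$ with $c_1=\min\{1,c\,2^{1-q}/q\}$. Then
\[
 \|v-m\|\le\sigma\quad\text{and}\quad\|v-\Phi v\|=\|v-m\|/\lambda\le c_1^{-1}2^{k(q-1)}\eta .
\]

Now group the given points in pairs, replace each pair by such a point $v$, and repeat. After $j$ steps every point lies within $j\sigma$ of the mean of the corresponding $2^j$ original points. Since $2k\sigma\le D$, the mutual distances never exceed $2D$. After $k$ steps we have one point $v$ with $\|v-\bar v\|\le k\sigma$ and $\|v-\Phi v\|\le(c_1^{-1}2^{k(q-1)})^k\varepsilon$. The claim follows since $I-\Phi$ has Lipschitz constant $2$.
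\end{proof}

The second lemma holds for every $m$-accretive operator on $X$. It says that averages of an orbit almost solve the equation.

\begin{lemma}\label{lem.average}
Let $|Ax|\le1$, and put $u(t)=S(t)x$ for $t\ge0$ and $u(t)=x$ for $t<0$. Let $\nu\in C^1(\R)$ be a probability density with $\nu(r)+|\nu'(r)|\le L(1+|r|)^{-3}$, and let $w(t)=\int u(t+r)\nu(r)\ud r$. Then
\[
 \frac1T\int_0^Td_1(w(t),-\dot w(t))\ud t\le C\,e^{-c\sqrt{\log T}}\qquad(T\ge1),
\]
where $C$, $c>0$ depend only on $X$ and $L$.
\end{lemma}

\begin{proof}
The function $u$ has Lipschitz constant at most $1$. Hence $\|\dot w\|\le1$, $\|\ddot w\|\le L$ and $\|w-u\|\le L$. The integrand is thus bounded by $L+2$, and we may assume that $T$ is large. By convexity, $w$ takes its values in $\overline{\dom A}$. Put $F(t,\tau):=\|S(\tau)w(t)-w(t+\tau)\|$. We first show that
\begin{equation}\label{eq.F}
 \frac1T\int_0^TF(t,\tau)\ud t\le\eta:=C\,e^{-c\sqrt{\log T}}\qquad(0<\tau\le1).
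\end{equation}

Let $Y=L^q(0,T+1;X)$ with normalized Lebesgue measure. This space satisfies \eqref{eq.uc}. Let $\cC$ be the set of functions in $Y$ with values in $\overline{\dom A}$, and define a nonexpansive map $\Phi:\cC\to\cC$ by
\[
 (\Phi v)(t)=x\quad(t<\tau),\qquad(\Phi v)(t)=S(\tau)v(t-\tau)\quad(t>\tau).
\]
Let $k\ge1$ and $R=2^{k/2}$. For $|r|\le R$ the translates $u_r=u(\cdot+r)$ have mutual distances at most $2R$. The function $\Phi u_r-u_r$ is bounded by $2R$ and vanishes for $t>2R$, so that $\|\Phi u_r-u_r\|_Y\le4R^2T^{-1/q}$.

Let $\rho:[0,1]\to[-R,R]$ be the quantile function of $\nu$, truncated at $\pm R$. Then
\[
 \Big\|w-\int_0^1u_{\rho(\vartheta)}\ud\vartheta\Big\|_Y\le\int(|r|-R)^+\nu(r)\ud r\le\frac LR .
\]
Since $\rho$ is monotone, the integral on the left differs by at most $2R\,2^{-k}$ from the arithmetic mean of the functions $u_{\rho(i2^{-k})}$, $1\le i\le2^k$. By Lemma \ref{lem.bruck},
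\[
 \|w-\Phi w\|_Y\le C\big(k\,2^{-k/2}+2^{Ck^2}\,T^{-1/q}\big).
\]
Taking for $k$ the integer part of a small multiple of $\sqrt{\log T}$, we obtain \eqref{eq.F}.

Next we pass from the semigroup to the graph. Fix $t$, and put $v=J_1(w(t)-\dot w(t))$ and $e=w(t)-v$. Then $e-\dot w(t)\in Av$, and so $d_1(w(t),-\dot w(t))\le2\|e\|$. Assume that $e\ne0$, and let $0<\sigma\le\frac12$. The function $a(r)=S(r)w(t)-v$ satisfies $\|a(r)-e\|\le r+F(t,r)$. Hence, by \eqref{eq.us},
\begin{align*}
 [a(r),\dot w(t)-e]&\le\frac{\|(1-\sigma)e+\sigma\dot w(t)\|-\|e\|}\sigma+\frac2\sigma\,(r+F(t,r))\\
 &\le-\|e\|+\langle\dot w(t),j(e)\rangle+C\Big(\frac\sigma{\|e\|}\Big)^\alpha+\frac2\sigma\,(r+F(t,r)).
\end{align*}
By \eqref{eq.benilan}, applied with the constant solution $v$, the integral of the left hand side over $(0,\tau)$ is at least $\|a(\tau)\|-\|e\|$. Moreover,
\[
 \|a(\tau)\|-\|e\|\ge\langle a(\tau)-e,j(e)\rangle\ge\tau\langle\dot w(t),j(e)\rangle-L\tau^2-F(t,\tau).
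\]
When we combine these inequalities, the terms containing $\dot w(t)$ cancel. Choose $\tau=\sigma^2$. Either $\|e\|\le\sigma^{1/2}$, or $(\sigma/\|e\|)^\alpha\le\sigma^{\alpha/2}$. In all cases we find
\[
 \|e\|\le C\sigma^{\alpha/2}+\frac{F(t,\sigma^2)}{\sigma^2}+\frac2{\sigma^3}\int_0^{\sigma^2}F(t,r)\ud r .
\]
By \eqref{eq.F}, the mean of the right hand side over $t\in(0,T)$ is at most $C\sigma^{\alpha/2}+3\eta\sigma^{-2}$. It remains to take $\sigma=\eta^{1/4}$.
\end{proof}

Here and in the next section we use the following kernels. Let $\mu(r)=\frac2\pi(1+r^2)^{-2}$, which is a probability density. Given $\gamma\in(0,\frac12)$, we fix a real, even Schwartz function $\varphi\ne0$ such that
\begin{equation}\label{eq.phi}
 |\varphi|\le\mu,\qquad\widehat\varphi\ge0,\qquad\operatorname{supp}\widehat\varphi\subseteq[-\gamma,\gamma],
\end{equation}
where $\widehat\varphi(\xi)=\int\varphi(r)e^{-i\xi r}\ud r$. In particular, $\int\varphi(r)e^{-ir}\ud r=0$.

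\begin{lemma}\label{lem.main}
If $A$ satisfies \eqref{E}, then there exists $C$, depending only on $X$ and $M$, such that
\[
 t\,|AS(t)x|\le\tfrac14\,t\,|Ax|+C\,K(x,t)\qquad(x\in\dom A,\ t>0).
\]
\end{lemma}

\begin{proof}
Assume first that $|Ax|\le1$, let $u$ be as in Lemma \ref{lem.average}, and let $T\ge1$. Define
\[
 w(t)=\int u(t+r)\mu(r)\ud r,\qquad z(t)=\int u(t+r)\varphi(r)e^{-ir}\ud r,\qquad\zeta=\dot z-iz .
\]
Note that $\|z(t)\|\le\int|r|\mu(r)\ud r\le1$. Fix a Schwartz function $\psi$ with $\widehat\psi=1$ on $[-1,1]$, and let $\psi_\gamma=\gamma\psi(\gamma\,\cdot)$. The function $Z(t)=e^{-it}z(t)$ is a convolution with $\varphi$, so that $Z=\psi_\gamma*Z$ and $e^{-it}\zeta(t)=(\psi_\gamma'*Z)(t)$. This gives Bernstein's inequality in the form
\begin{equation}\label{eq.bernstein}
 \int_0^T\|\zeta\|\le\int|\psi_\gamma'(r)|\Big(\int_0^T\|z\|+|r|\Big)\ud r\le C_0\gamma\int_0^T\|z\|+C_0,
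\end{equation}
with an absolute constant $C_0$. We choose $\gamma$ such that $4\pi M^2C_0\gamma\le\frac12$.

The function $w+z_\theta$ is the average of $u$ with respect to the probability density $\mu(r)+\varphi(r)\cos(\theta-r)$. Lemma \ref{lem.average} applies to it, with $L$ independent of $\theta$. On the other hand, \eqref{eq.Eint} with $s=1$ and centre $(w(t),-\dot w(t))$ gives, at every time $t$,
\[
 \|z\|\le2M^2\int_0^{2\pi}d_1\big(w+z_\theta,\,-\dot w-(\dot z)_\theta\big)\ud\theta+4\pi M^2\|\zeta\| .
\]
We integrate over $(0,T)$ and absorb the last term by means of \eqref{eq.bernstein}. With $\beta(T)=e^{-c\sqrt{\log T}}$, the mean of $\|z\|$ is thus at most $C\beta(T)$. By \eqref{eq.bernstein}, the same is true of $\|\dot z\|$.

For $s\ge1$ let $z^s(t)=\int u(t+r/s)\varphi(r)e^{-ir}\ud r$. The function $su(\cdot/s)$ is an orbit of the rescaling \eqref{eq.scale} with $a=s$, $b=1$. What we have proved therefore yields
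\begin{equation}\label{eq.zs}
 \frac1T\int_0^T\|\dot z^s\|\le C\,\beta(sT)\qquad(s,T\ge1).
\end{equation}
Now $2\Re\dot z^s$ is the convolution of $\dot u$ with the Schwartz function whose Fourier transform is $\widehat\varphi(1-|\xi|/s)$. Put $c_\varphi=\int_0^\infty\widehat\varphi(1-1/s)\frac{\mathrm ds}s>0$, and define $\chi$ by
\[
 \widehat\chi(\xi)=1-\frac1{c_\varphi}\int_1^\infty\widehat\varphi(1-|\xi|/s)\frac{\mathrm ds}s .
\]
Then $\widehat\chi$ is smooth, has compact support and equals $1$ near $0$. Comparing the Fourier transforms of the kernels, we see that
\[
 n\chi(n\,\cdot)*\dot u-\chi*\dot u=\frac2{c_\varphi}\int_1^n\Re\dot z^s\,\frac{\mathrm ds}s .
\]
As $n\to\infty$, the first term converges to $\dot u$ in $L^1(0,T;X)$. Hence, by \eqref{eq.zs},
\[
 \frac1T\int_0^T\|\dot u-\chi*\dot u\|\le C\int_T^\infty\beta(s)\frac{\mathrm ds}s ,
\]
and the integral on the right converges.

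Let $t\in[0,T]$. By \eqref{eq.k}, and since $K(x,r)\le\max\{1,r/T\}K(x,T)$ for $r>0$, we have $\|u(r)-x\|\le2(1+|t-r|)K(x,T)$ for all $r\in\R$. Therefore $\|\chi*\dot u(t)\|=\|\chi'*(u-x)(t)\|\le CK(x,T)$. Since $|Au|$ is nonincreasing,
\[
 |AS(T)x|\le\frac1T\int_0^T\|\dot u\|\le C\int_T^\infty\beta(s)\frac{\mathrm ds}s+C\,K(x,T).
\]
Fix $T\ge1$, depending only on $X$ and $M$, such that the first term on the right is at most $\frac14$.

For general $x$ with $|Ax|>0$, and $t>0$, we apply this to the rescaling with $x_0=y_0=0$, $b=1/|Ax|$ and $a=bT/t$. The result is $b\,|AS(t)x|\le\frac14+Ca\,K(x,t)$, which is the claim. The case $|Ax|=0$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.hille}]
The implication (i)$\Rightarrow$(ii) follows from Lemmas \ref{lem.main} and \ref{lem.absorb}, applied to $A-y$. Next, (ii) implies (iii) because $K_y(x,t)\le\|x-x_0\|$. If (iii) holds, then the left hand side in (iv) is at most $h\,|(A-y)S_y(Nh)x|$, so that (iv) holds with $\kappa=C/N$ for large $N$.

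Assume now that (iv) holds and that (i) fails. Assertion (iv) is invariant under rescaling. For every $\delta\in(0,1)$ we may therefore replace $A$ by a rescaling, and find $z\in X_\C$ such that $e(t):=z_t$ satisfies
\[
 \|z\|=\|e(0)\|=1,\qquad d_1(e(t),-\dot e(t))<\delta\quad(t\in\R).
\]
Note that $e$, $\dot e$ and $\ddot e$ are bounded by $1$ and that $e(t+\pi)=-e(t)$. We write $o(1)$ for quantities which tend to $0$ with $\delta$, uniformly for $t$ in bounded intervals.

Put $\lambda=\sqrt\delta$, and choose $(v_k,w_k)\in A$ with $\|v_k-e(k\lambda)\|+\|w_k+\dot e(k\lambda)\|<\delta$. By Taylor's formula, $\|v_k+\lambda w_k-v_{k-1}\|\le3\delta$, and hence $\|v_k-J_\lambda^kv_0\|\le3k\lambda\sqrt\delta$. Since $|Av_0|\le2$, it follows from \eqref{eq.cl} that $a^+:=v_0$ satisfies $S(t)a^+=e(t)+o(1)$. In the same way there exists $a^-\in\dom A$ with $S(t)a^-=-e(t)+o(1)$. The distance between these orbits is nonincreasing, and it equals $2+o(1)$ at $t=\pi$. Thus $\|e(t)\|=1+o(1)$ on $[0,\pi]$, and by periodicity everywhere.

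The midpoint $m$ of $a^+$ and $a^-$ lies in $\overline{\dom A}$ and satisfies $m=o(1)$. By contractivity, $\|e(t)\pm S(t)m\|\le1+o(1)$, and so $S(t)m=o(1)$ by \eqref{eq.uc}. By \eqref{eq.k}, both components of
\[
 (x_0,y):=(J_1m,\,m-J_1m)\in A
\]
are $o(1)$. By \eqref{eq.benilan}, $S_y(t)a^+=e(t)+o(1)$. Now (iv) with $x=a^+$ and $h=\pi$ gives $2\|e(N\pi)\|\le\kappa+o(1)$. For small $\delta$ this contradicts $\kappa<2$.
\end{proof}

Two classical permanence properties of analytic semigroups now carry over to nonlinear operators.

\begin{corollary}[Perturbation theorem]
Let $A$ satisfy \eqref{E}, and let $B:\dom A\to X$ be such that $A+B$ is accretive and
\[
 \|Bv-B\tilde v\|\le\frac1{8M}\,\|w-\tilde w\|\quad\text{for all }(v,w),\ (\tilde v,\tilde w)\in A .
\]
Then $A+B$ is $m$-accretive and satisfies the assertions of Theorem \ref{thm.hille}.
\end{corollary}

\begin{proof}
For $f\in X$ and $\lambda>0$, the map $\phi\mapsto BJ_\lambda(f-\lambda\phi)$ has Lipschitz constant at most $\frac14$. If $\phi$ is its fixed point, then $v=J_\lambda(f-\lambda\phi)$ solves $v+\lambda(A+B)v\ni f$. So $A+B$ is $m$-accretive.

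Suppose that $A+B$ violates \eqref{E} with constant $2M$. After rescaling we have $s=\|z\|=1$, and there are $\delta<\frac1{2M}$ and $(v^\theta,w^\theta)\in A$ such that
\[
 \|x+z_\theta-v^\theta\|+\|y-(iz)_\theta-w^\theta-Bv^\theta\|\le\delta\qquad(\theta\in\R).
\]
Then $\|w^\theta-w^0\|\le3+\frac18\|w^\theta-w^0\|$, so that $\|Bv^\theta-Bv^0\|\le\frac1{2M}$. Condition \eqref{E} for $A$ with centre $(x,y-Bv^0)$ gives $1\le M\delta+\frac12<1$, which is absurd.
\end{proof}

In the linear case, the idea of deducing extrapolation from a zero-two law is due to Arendt; see Fackler \cite{Fa12}. We combine it with the nonlinear interpolation argument of \cite{Ta72} and \cite[Section 3.2]{CSS}.

\begin{corollary}[Extrapolation theorem]
Let $\Omega$ be a $\sigma$-finite measure space and $I\subseteq(1,\infty)$ an open interval. For $p\in I$ let $A_p$ be $m$-accretive on $L^p(\Omega)$, and assume that the resolvents of any two of these operators agree on the intersection of their spaces. If the assertions of Theorem \ref{thm.hille} hold for one $p\in I$, then they hold for all $p\in I$.
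\end{corollary}

\begin{proof}
Let them hold for $p_0$, and let $p\ne p_0$. Choose $p_1\in I$ and $\vartheta\in(0,1)$ with $\frac1p=\frac{1-\vartheta}{p_0}+\frac\vartheta{p_1}$. The space $Z=L^{p_0}\cap L^{p_1}$ is dense in $L^p$ and invariant under the resolvents. Hence the pairs $(x_0,y)=(J_1f,f-J_1f)$ with $f\in Z$ belong to all three operators and are dense in $A_p$. For such a pair and $\lambda$, $h$, $N>0$ put
\[
 Qv:=\big(S_y((N+1)h)-S_y(Nh)\big)J_\lambda(x_0+\lambda y+v)\qquad(v\in Z).
\]
By \eqref{eq.cl}, this does not depend on which of the three operators is used. We have $\|Qv\|_{p_0}\le\frac CN\|v\|_{p_0}$ and $\|Qv-Q\tilde v\|_{p_1}\le2\|v-\tilde v\|_{p_1}$.

If $v=v_0+v_1\in Z$ with $v_i\in L^{p_i}$, then $v_0\in Z$, and
\[
 \|Qv_0\|_{p_0}+t\,\|Qv-Qv_0\|_{p_1}\le\frac CN\,\|v_0\|_{p_0}+2t\,\|v_1\|_{p_1} .
\]
Since $L^p=(L^{p_0},L^{p_1})_{\vartheta,p}$, it follows that $\|Qv\|_p\le C'N^{\vartheta-1}\|v\|_p$. By continuity, this extends to all $v\in L^p$ and all $(x_0,y)\in A_p$. Taking $v=x-x_0$ and letting $\lambda\to0$, we obtain (iv) for large $N$.
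\end{proof}

Every $m$-completely accretive operator $A$ on $L^2(\Omega)$ with $0\in A0$ induces such a family with $I=(1,\infty)$ \cite{BeCr91}. If $A$ satisfies \eqref{eq.three}, for instance if it is angle-bounded, then its semigroup is therefore regularizing on every $L^p(\Omega)$, $1<p<\infty$. The description of the interpolation sets in \cite[Section 5]{CSS} then applies on all these spaces.

\section{Maximal regularity on Hilbert spaces}

Let $A$ be an $m$-accretive, that is, maximal monotone operator on a Hilbert space $H$, and let $p\in(1,\infty)$. We say that $A$ has \emph{maximal $L^p$-regularity} if there exists $C$ such that, for all $T>0$, $(x_0,y)\in A$ and $f\in L^p(0,T;H)$, the mild solution of \eqref{eq.cp} with $u(0)=x_0$ is absolutely continuous and
\begin{equation}\label{eq.mr}
 \|\dot u\|_{L^p(0,T;H)}\le C\,\|f-y\|_{L^p(0,T;H)} .
\end{equation}
For linear operators this is the usual maximal regularity on the half-line.

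\begin{theorem}[Maximal regularity theorem]\label{thm.desimon}
For an $m$-accretive operator $A$ on a Hilbert space, the following assertions are equivalent.
\begin{enumerate}
\item[(a)] The semigroups $S_y$ are uniformly regularizing, in the sense of Theorem \ref{thm.hille}~{\upshape(ii)}.
\item[(b)] The operator $A$ satisfies the three point condition \eqref{eq.three}.
\item[(c)] The operator $A$ has maximal $L^p$-regularity for some $p\in(1,\infty)$.
\item[(d)] For every $p\in(1,\infty)$ and every Muckenhoupt $A_p$-weight $w$ on $\R$, the operator $A$ has maximal $L^p$-regularity with respect to the measure $w(t)\ud t$.
\end{enumerate}
\end{theorem}

We know that (a) and (b) are equivalent to \eqref{E}. In the following three lemmas we assume \eqref{E}, and the constants depend only on $M$. We drop the index of the Hilbert norm.

\begin{lemma}\label{lem.l2}
Let $0\in A0$, let $f\in L^2(\R;H)$ have compact support, and let $u$ be the mild solution of \eqref{eq.cp} on $\R$ which vanishes near $-\infty$. Let $m=1$, or let $m(\xi)=\min\{1,\delta|\xi|\}^{1/2}$ for some $\delta>0$. Then $\dot u\in L^2(\R;H)$ and
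\begin{equation}\label{eq.l2}
 \int m\,\|\widehat{\dot u}\|^2\ud\xi\le C\int m\,\|\widehat f\|^2\ud\xi .
\end{equation}
\end{lemma}

\begin{proof}
We first prove \eqref{eq.l2} for any $u\in H^1(\R;H)$ and $f\in L^2(\R;H)$ such that $g:=f-\dot u\in Au$ almost everywhere. Take $\varphi$ as in \eqref{eq.phi} with $\gamma=1/(20M)$. For fixed $t$ and $s$ we apply Lemma \ref{lem.bary} to the measure $\mu(r)\ud r$ and to
\[
 x(r)=u(t+r/s),\qquad y(r)=g(t+r/s),\qquad\psi(r)=\varphi(r)e^{-ir}/\mu(r).
\]
Put $\phi_s(\xi)=\widehat\varphi(1-\xi/s)$. As functions of $t$, the two integrals in that lemma have the Fourier transforms $\phi_s\widehat u$ and $\phi_s\cdot(\widehat f+i(s-\xi)\widehat u)$. On the support of $\phi_s$ we have $|s-\xi|\le\gamma s$. Moreover, $\Re\langle\widehat u,\widehat g\rangle=\Re\langle\widehat u,\widehat f\rangle$, and therefore
\[
 2\pi\int D(t)\ud t=\int\big(1-|\widehat\mu(\xi/s)|^2\big)\Re\langle\widehat u,\widehat f\rangle\ud\xi\le C\int\min\Big\{1,\frac{\xi^2}{s^2}\Big\}\|\widehat u\|\,\|\widehat f\|\ud\xi .
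\]
We square the inequality of Lemma \ref{lem.bary} and integrate in $t$. By the choice of $\gamma$, the term with $s-\xi$ can be absorbed, and we obtain
\[
 s^2\int\phi_s^2\,\|\widehat u\|^2\ud\xi\le C\int\phi_s^2\,\|\widehat f\|^2\ud\xi+C\int\min\Big\{s,\frac{\xi^2}s\Big\}\|\widehat u\|\,\|\widehat f\|\ud\xi .
\]
Now integrate over $(0,\infty)$ with respect to $m(s)\frac{\mathrm ds}s$. Since $\|\widehat u\|$ is even and $m(s)\le m(s')\max\{1,s/s'\}^{1/2}$ for $s$, $s'>0$, this gives
\[
 \int m\,\|\xi\widehat u\|^2\ud\xi\le C\int m\,\|\widehat f\|^2\ud\xi+C\int m\,\|\xi\widehat u\|\,\|\widehat f\|\ud\xi .
\]
Young's inequality yields \eqref{eq.l2}.

Next let $f$ be smooth with compact support, and let $u_\eta$ be the solution for the operator $A+\eta I$, $\eta>0$, which vanishes near $-\infty$. Put $k_\eta(t)=e^{-\eta t}\chi_{(0,\infty)}(t)$. Comparing $u_\eta$ with $0$ and with its translates, we get $\|u_\eta\|\le k_\eta*\|f\|$ and $\|\dot u_\eta\|\le k_\eta*\|\dot f\|$. So the first part applies to $u_\eta$ and the right hand side $f-\eta u_\eta$. As $\eta\to0$, we have $\|\eta u_\eta\|_{L^2}\le\sqrt\eta\,\|f\|_{L^1}\to0$, and $u_\eta\to u$ locally uniformly. By the case $m=1$, $\dot u_\eta\to\dot u$ weakly in $L^2$, and \eqref{eq.l2} passes to the limit. In the same way one passes from smooth to general $f$.
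\end{proof}

\begin{lemma}\label{lem.small}
Let $0<\delta\le1$, and let $v$ be a mild solution of \eqref{eq.cp} on $[0,3]$ with $|Av(0)|\le1$ and $\|f\|_{L^\infty}\le\delta$. Then $v$ is absolutely continuous and
\[
 \int_0^3\big((\|\dot v\|-8)^+\big)^2\ud t\le C\sqrt\delta .
\]
\end{lemma}

\begin{proof}
Choose $y\in Av(0)$ with $\|y\|\le1$. We apply Lemma \ref{lem.l2} to the operator $A(v(0)+\cdot)-y$ and the right hand side $F=(f-y)\chi_{(0,3)}$. The solution $u$ equals $v-v(0)$ on $[0,3]$. Since $\chi_{(0,3)}\in H^{1/4}(\R)$, the right hand side of \eqref{eq.l2}, for the second choice of $m$, is at most $C(\delta^2+\sqrt\delta)$.

Put $b(t)=(u(t)-u(t-\delta))/\delta$. By \eqref{eq.benilan},
\[
 \|b(t)\|\le\delta^{-1}\|F-F(\cdot-\delta)\|_{L^1}\le8 .
\]
The function $\dot u-b$ arises from $\dot u$ by a Fourier multiplier bounded by $C\min\{1,\delta|\xi|\}$. Hence $\|\dot u-b\|_{L^2}^2\le C\sqrt\delta$.
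\end{proof}

To reach all exponents we prove a good-$\lambda$ inequality in the manner of Coifman \& Fefferman \cite{CoFe74} and Caffarelli \& Peral \cite{CaPe98}. The Calder\'on--Zygmund decomposition is replaced by a bounded feedback which steers a second solution towards the given one. Let $\cM f$ be the uncentred Hardy--Littlewood maximal function of $\|f\|$, and let
\[
 u^*(t):=\sup_{r\ne t}\frac{\|u(r)-u(t)\|}{|r-t|} .
\]

\begin{lemma}\label{lem.good}
There exist $\Gamma$ and $C$ with the following property. Let $0\in A0$, let $f\in L^1(\R;H)$ have compact support, and let $u$ be the mild solution of \eqref{eq.cp} which vanishes near $-\infty$. Then $u^*(t)=O(1/|t|)$ as $|t|\to\infty$. For all $\lambda>0$, all $\delta\in(0,\frac1{16}]$ and every component $I$ of the open set $\{u^*>\lambda\}$,
\[
 \meas\{t\in I\mid u^*(t)>\Gamma\lambda,\ \cM f(t)\le\delta\lambda\}\le C\sqrt\delta\,\meas I .
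\]
\end{lemma}

\begin{proof}
The function $u$ is bounded, and by Theorem \ref{thm.hille} (iii), $\dot u(t)=O(1/t)$ for large $t$. This gives the decay of $u^*$, and so $I$ is bounded. After a translation in time and a rescaling, we may assume that $\lambda=1$ and $I=(0,1)$. Then $u^*(0)\le1$, that is,
\begin{equation}\label{eq.endpoint}
 \|u(t)-u(0)\|\le|t|\qquad(t\in\R).
\end{equation}
We may also assume that $G:=\{t\in I\mid\cM f(t)\le\delta\}$ is not empty, so that $\int_{-2}^2\|f\|\le4\delta$.

Let $x=S(1)u(-2)$. For $r\in[0,1]$ we have $\|S(r)u(-2)-u(r-2)\|\le4\delta$. In particular $\|x-u(-1)\|\le4\delta$. Moreover, $K(u(-2),1)\le64$ by \eqref{eq.endpoint} and \eqref{eq.k}. By Theorem \ref{thm.hille} (ii), $|Ax|\le C_1$ for some constant $C_1\ge1$. For $\varepsilon>0$ let $v_\varepsilon$ be the mild solution on $[-1,2]$ of
\[
 \dot v+Av\ni16\delta\,\frac{u-v}{\max\{\varepsilon,\|u-v\|\}},\qquad v(-1)=x .
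\]
It exists because the right hand side is continuous in $t$ and Lipschitz continuous in $v$. By Lemma \ref{lem.small}, applied to $v_\varepsilon/C_1$, the function $h_\varepsilon:=(\|\dot v_\varepsilon\|-8C_1)^+\chi_{(-1,2)}$ satisfies $\|h_\varepsilon\|_{L^2}^2\le C\sqrt\delta$.

Put $d=\|u-v_\varepsilon\|$. If $d>\varepsilon$ on an interval $(r,t)$, then by \eqref{eq.benilan}
\[
 d(t)\le d(r)+\int_r^t\|f\|-16\delta\,(t-r).
\]
Let $t\in[-\frac12,2]$ and $d(t)>\varepsilon$. For $r=-1$ the right hand side is not positive. Hence there is a last time $r\in(-1,t)$ with $d(r)=\varepsilon$. For every $t_1\in G$ we have $\int_r^t\|f\|\le\delta(t-r+|t-t_1|)$. We conclude that
\[
 d(t)\le\varepsilon+\delta\,|t-t_1|\qquad(t\in[-\tfrac12,2],\ t_1\in G).
\]
For these $t$ and $t_1$ it follows that
\[
 \|u(t)-u(t_1)\|\le2\varepsilon+\big(1+8C_1+\cM h_\varepsilon(t_1)\big)|t-t_1| .
\]
For all other $t$, \eqref{eq.endpoint} gives $\|u(t)-u(t_1)\|\le|t|+1\le5|t-t_1|$. Thus
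\[
 u^*\le1+8C_1+\liminf_{n\to\infty}\cM h_{1/n}\quad\text{on }G .
\]
By Fatou's lemma and the maximal inequality, the square of the last term has integral at most $C\sqrt\delta$. The claim follows with $\Gamma=2+8C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.desimon}]
By Theorem \ref{thm.hille} and Lemma \ref{lem.three}, both (a) and (b) are equivalent to \eqref{E}. Clearly, (d) implies (c). For the two remaining implications we may assume, after a shift, that $x_0=y=0$.

Assume \eqref{E}, and let $w\in A_p$. We use the following standard facts \cite[Chapter 7]{Du01}. The operator $\cM$ is bounded on $L^p(w)$; in particular $L^p(w)\subseteq L^1_{loc}$ and $(1+|t|)^{-1}\in L^p(w)$. Moreover, $w(G)\le C(\meas G/\meas I)^{2\vartheta}w(I)$ for some $\vartheta>0$, all intervals $I$ and all measurable $G\subseteq I$.

Extend $f$ by $0$ to $\R$. Summing over the components in Lemma \ref{lem.good}, we get
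\[
 w(\{u^*>\Gamma\lambda\})\le C\delta^\vartheta\,w(\{u^*>\lambda\})+w(\{\cM f>\delta\lambda\}).
\]
Multiply by $\lambda^{p-1}$ and integrate over $(0,n)$. The integrals involving $u^*$ are finite, by the decay of $u^*$. We fix $\delta$ with $C\delta^\vartheta\le\frac12\Gamma^{-p}$, absorb the first term on the right, and let $n\to\infty$. This gives
\[
 \|u^*\|_{L^p(w)}\le C\,\|\cM f\|_{L^p(w)}\le C\,\|f\|_{L^p(w)} .
\]
For $a<r<b$ we have $\|u(b)-u(a)\|\le(b-a)u^*(r)$, and so $\|u(b)-u(a)\|\le\int_a^bu^*$. Hence $u$ is absolutely continuous and $\|\dot u\|\le u^*$. This proves (d). Note that the same constant works on every bounded time interval.

Now assume (c). Let $x\in\dom A$ and $t$, $h>0$, and choose $g\in Ax$ with $\|g\|=|Ax|$. Define
\[
 u(r)=J_h\Big(\frac rh\,(x+hg)\Big)\quad(0\le r\le h),\qquad u(r)=S(r-h)x\quad(r\ge h).
\]
Then $u(0)=0$ and $u(h)=x$. The function $u$ is a strong solution of \eqref{eq.cp}, with $\|f\|\le3\|x+hg\|/h$ on $(0,h)$ and $f=0$ afterwards. By \eqref{eq.mr} with $T=h+t$,
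\[
 t^{1/p}\,|AS(t)x|\le3C\,h^{1/p}\big(\|x\|/h+|Ax|\big).
\]
We choose $h=(12C)^{-p}t$ and apply Lemma \ref{lem.absorb}. This gives assertion (iii) of Theorem \ref{thm.hille}, and hence (a).
\end{proof}

We can now determine the admissible initial values. Let $w$ be an even $A_p$-weight, for example $w(t)=|t|^{p(1-\theta)-1}$ with $\theta\in(0,1)$, and let $\BFS=L^p(0,\infty;w(t)\ud t)$. The interpolation function of \cite{CSS} is
\[
 \cN_\BFS^\tau(x)=\Big\|t\mapsto\frac{K(x,t)}t\,\chi_{(0,\tau)}(t)\Big\|_\BFS .
\]
The following corollary extends \cite[Theorem 5.2]{CSS}, for these spaces, to the inhomogeneous problem. Functions on $(0,\tau)$ are extended by $0$.

\begin{corollary}[Trace theorem]
Let $A$ satisfy the assertions of Theorem \ref{thm.desimon}. Let $\tau>0$, $x\in\overline{\dom A}$ and $f\in L^p(0,\tau;w(t)\ud t;H)$. The mild solution of \eqref{eq.cp} on $[0,\tau]$ with $u(0)=x$ is absolutely continuous with $\dot u\in\BFS(H)$ if and only if $\cN_\BFS^\tau(x)<\infty$. In this case
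\[
 C^{-1}\big(\cN_\BFS^\tau(x)+\|f\|_{\BFS(H)}\big)\le\|\dot u\|_{\BFS(H)}+\|f-\dot u\|_{\BFS(H)}\le C\big(\cN_\BFS^\tau(x)+\|f\|_{\BFS(H)}\big),
\]
where $C$ depends only on $M$, $p$ and $w$.
\end{corollary}

\begin{proof}
Let $\cN_\BFS^\tau(x)<\infty$. For $t\in(0,\tau]$ put $u(-t)=J_tx$ and $f(-t)=\dot u(-t)+(x-J_tx)/t$. By \eqref{eq.k} and the statement following it, $\|\dot u(-t)\|\le2K(x,t)/t$ and $\|f(-t)\|\le4K(x,t)/t$, and these functions are integrable. So $u$ is a mild solution on $[-\tau,\tau]$. The element $y=(x-J_\tau x)/\tau\in Au(-\tau)$ satisfies $\|y\|\le2K(x,t)/t$ for all $t\le\tau$. Theorem \ref{thm.desimon} (d) on the interval $(-\tau,\tau)$ gives the upper estimate.

Conversely, let $u$ be a strong solution, and put $g=f-\dot u\in Au$. Then
\[
 K(x,t)\le\frac1t\int_0^t\big(\|x-u(r)\|+t\,\|g(r)\|\big)\ud r\le\int_0^t\big(\|\dot u\|+\|g\|\big),
\]
and the lower estimate follows from the boundedness of $\cM$.
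\end{proof}

\paragraph{\bf Application.} Let $\Lambda$ be a positive, selfadjoint, boundedly invertible operator on a Hilbert space $H_0\ne\{0\}$. Let $V=\dom\Lambda^{1/2}$, with $\|v\|_V=\|\Lambda^{1/2}v\|$, and let $B:V\to V'$ be Lipschitz continuous and strongly monotone, with $B0=0$. We consider the structurally damped equation
\begin{equation}\label{eq.damped}
 \ddot u+\Lambda^2u+B\dot u=f,\qquad u(0)=u_0\in\dom\Lambda,\quad\dot u(0)=u_1\in H_0 .
\end{equation}
For linear, selfadjoint $B$, the associated semigroup is analytic by a theorem of Chen \& Triggiani \cite{ChTr89}. A nonlinear example is the hinged plate equation
\[
 \partial_t^2u+\Delta^2u-\Div a(x,\nabla\partial_tu)=f
\]
on a bounded open set $\Omega\subseteq\R^n$, with $H_0=L^2(\Omega)$ and $\Lambda$ the negative Dirichlet Laplacian. Here $a$ is measurable in $x$, uniformly Lipschitz continuous and strongly monotone in the second variable, and $a(x,0)=0$. It need not be a gradient.

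In the variables $(\xi,v)=(\Lambda u,\dot u)\in H:=H_0\times H_0$, equation \eqref{eq.damped} is governed by
\[
 A(\xi,v)=(-\Lambda v,\ \Lambda\xi+Bv),\qquad\dom A=\{(\xi,v)\in V\times\dom\Lambda\mid\Lambda\xi+Bv\in H_0\}.
\]
This operator is monotone. It is densely defined, since for each $v\in\dom\Lambda$ the admissible $\xi$ form a translate of $\dom\Lambda$. It is $m$-accretive, since $v\mapsto v+\Lambda^2v+Bv$ is Lipschitz continuous and strongly monotone from $\dom\Lambda$ to its dual, and hence surjective. It is never angle-bounded: adding elements of $\dom\Lambda$ to the first components of three points does not change $\Re\langle y^\tri,x^\tri\rangle$, but can make the left hand side of \eqref{eq.angle} arbitrarily large.

\begin{corollary}
The operator $A$ satisfies the assertions of Theorem \ref{thm.desimon}. In particular, if $f=0$, then the mild solution of \eqref{eq.damped} satisfies
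\[
 \|\ddot u(t)\|+\|\Lambda\dot u(t)\|\le\frac Ct\,\big(\|\Lambda u_0\|+\|u_1\|\big)\quad\text{for almost every }t>0 .
\]
If $u_0=u_1=0$, then for every $p\in(1,\infty)$ and every $T>0$,
\[
 \|\ddot u\|_{L^p(0,T;H_0)}+\|\Lambda\dot u\|_{L^p(0,T;H_0)}\le C_p\,\|f\|_{L^p(0,T;H_0)} .
\]
\end{corollary}

\begin{proof}
We verify \eqref{eq.three}. Given three points $(\xi_k,v_k)\in\dom A$, write $x^\tri=(\xi,v)$, $b=\sum_k\omega^kBv_k$ and
\[
 isx^\tri+y^\tri=(is\xi-\Lambda v,\ isv+\Lambda\xi+b)=:(f_1,f_2).
\]
Put $F=\|(f_1,f_2)\|$ and $R=\sqrt s\,\|v\|_V$. We have $\|v\|_V^2=\frac12\sum_{j<k}\|v_j-v_k\|_V^2$. Hence $\|b\|_{V'}\le C\|v\|_V$ by Lipschitz continuity, and $R^2\le CFs\|x^\tri\|$ by strong monotonicity and \eqref{eq.re}.

Let $\Pi$ be the spectral projection of $\Lambda$ for the interval $[0,s]$, and let $\Pi'=I-\Pi$. Projecting the two equations, we get
\[
 s\|\Pi\xi\|\le F+R,\qquad s\|\Pi v\|\le F+s\|\Pi\xi\|+CR .
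\]
From the spectral theorem and $\xi=\Lambda^{-1}(f_2-isv-b)$, we get
\[
 s\|\Pi'v\|\le R,\qquad s\|\Pi'\xi\|\le F+s\|\Pi'v\|+CR .
\]
Thus $s\|x^\tri\|\le CF+C\sqrt{Fs\|x^\tri\|}$, which implies \eqref{eq.three}. The two estimates follow from Theorem \ref{thm.hille} (iii) and from \eqref{eq.mr}, with $x_0=y=0$.
\end{proof}

\end{document}
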